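\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Steady states and globally optimal search for stochastic processes with arbitrary resetting times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The waiting times between resets shape both the steady state of a stochastic process and the time it needs to find a target. For a target at a random distance, however, the proposed optimal waiting time distributions have only been shown to be stationary points of the search time. Here, we prove a Hardy inequality for the inverse search time that holds for every waiting time distribution whenever the motion obeys detailed balance, and use it to obtain global optima. For diffusion on a line, we show that the steady state determines the search time exactly, and we classify the optimal protocols for all target distributions of finite variance: they either follow an explicit square-root law or are discrete mixtures of sharp restarts.
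\end{abstract}

\maketitle

Imagine looking for a house in an unfamiliar town. When the streets begin to look wrong, you can go back to the station and set out again. How long you should persist in each attempt depends on how far away the house is, and usually you do not know that. The simplest model of this dilemma is a diffusing particle that is returned to its starting point at random times. For a constant resetting rate, the particle reaches a non-equilibrium steady state (NESS) and has a finite mean first passage time (MFPT) to any target \cite{EM11,Review}.

Eule and Metzger \cite{Eule} obtained the NESS for an arbitrary distribution $\psi$ of waiting times between resets, see also \cite{PKE,Nagar}. They also minimized the MFPT numerically over Gamma distributions of fixed mean, and described the optimum by a heuristic that matches the width of the NESS to the target distance. When this distance is known, no distribution outperforms periodic, or sharp, restart \cite{Luby,PR,CS}. Random distances have been studied for constant rates \cite{EM11b}, for position-dependent rates \cite{Pinsky,GV}, and for rates that decay with the total time \cite{KT}. Closest to the present work, Evans and Ray \cite{ER} assigned to each $\psi$ a \emph{conjugate} target distribution, for which $\psi$ is a stationary point of the averaged MFPT of free diffusion in any dimension.

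However, the averaged MFPT is an integral of ratios of linear functionals of $\psi$, so stationarity does not by itself imply optimality. In \cite{ER}, minimality was tested numerically within two one-parameter families. Uniqueness of the conjugate distribution was left as an expectation, and dynamics other than free diffusion as an open problem. The construction also does not say how to reset when the given target distribution is not conjugate to any $\psi$.

In this Letter, we treat the MFPT as a function of the starting point and derive an inequality, Eq.~(\ref{hardy}), that constrains it for all $\psi$ at once. It yields our main result, Eq.~(\ref{main}): conjugate protocols are global minimizers, for reversible dynamics in any dimension and any potential. For diffusion on a line, we replace the heuristic link between NESS and search by an identity, Eq.~(\ref{duality}), and determine which steady states can occur. We then prove that an optimal protocol exists for every target distribution of finite variance, and that it is either conjugate and unique, or discrete. Finally, we solve the worst-case problem and the constrained problem of \cite{Eule}.

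Consider a particle that starts at $x$, is reset to $x$ after independent waiting times with distribution $\psi$, and is absorbed at a target. Between resets it follows a Markov process, for example a non-exploding diffusion in a smooth potential in $d$ dimensions,
\begin{equation}\label{sde}
\dot x=-\nabla U(x)+\xi(t),
\end{equation}
with $\langle\xi_i(t)\xi_j(t')\rangle=2D\delta_{ij}\delta(t-t')$ and generator $\mathcal L=D\nabla^2-\nabla U\cdot\nabla$. Let $K_t(x,dy)$ be the propagator with absorption but without resetting, and write $K_tf(x)=\int K_t(x,dy)f(y)$. The survival probability is $Q_t=K_t1$, and we set
\begin{equation}
F_t=1-Q_t,\qquad g_t=\int_0^tQ_s\,ds .
\end{equation}
All spatial integrals exclude the target. We assume detailed balance, i.e.~that $m(dx)K_t(x,dy)$ is symmetric for a $\sigma$-finite measure $m$. We also assume that $F_t(x)=O(t)$ as $t\to0$ for each $x$, and that $\int F_t\,dm<\infty$ for each $t$.

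For Eq.~(\ref{sde}) these assumptions hold with $dm=e^{-U/D}dx$ and any compact target. Indeed, if $\eta\ge0$ is smooth, compactly supported and equal to one on the target, Dynkin's formula gives $F_t\le\eta+\int_0^tK_s\mathcal L\eta\,ds$. The right-hand side is integrable, and it is $O(t)$ at $x$ if we choose $\eta(x)=0$. Symmetric L\'evy flights and reversible walks on finite networks are covered in the same way.

One attempt has mean duration $A$ and success probability $B$, where
\begin{equation}\label{AB}
A(x)=\int g_\tau(x)\,\psi(d\tau),\quad B(x)=\int F_\tau(x)\,\psi(d\tau).
\end{equation}
The MFPT is their ratio \cite{PKE,PR,CS},
\begin{equation}\label{T}
T(x)=A(x)/B(x).
\end{equation}
Since the normalization of $\psi$ cancels, we call any nonzero measure on $(0,\infty)$ with $\int\min(\tau,1)\,\psi(d\tau)<\infty$ a \emph{protocol}, and identify proportional measures. A protocol is \emph{proper} if it can be normalized. The others contain infinitely many very short attempts, and are limits of the proper protocols obtained by discarding $\tau\le\epsilon$. Subscripts indicate the protocol where necessary.

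The starting point is drawn once from a distribution $P$ and then kept. We denote averages over $P$ by an overbar and seek to minimize $\overline T$. For translation-invariant motion this is the problem of a fixed home and a random target.

To derive the constraint on $T$, let $\psi$ first be supported in $[1/n,n]$. From $K_hQ_t=Q_{t+h}$ we get
\begin{equation}\label{Bh}
B^{(h)}\equiv\frac{A-K_hA}{h}=\int\!\psi(d\tau)\!\int_0^h\!\frac{ds}{h}\,(Q_s-Q_{s+\tau}).
\end{equation}
For $h\le1$ this lies between zero and a constant multiple of $F_{n+1}$. It tends to $B$ as $h\to0$, because $Q_t$ is right-continuous in $t$. In other words, $-\mathcal LA=A/T$, so $A$ is a positive zero-energy state in the potential $-1/T$.

Call a function \emph{admissible} if it is bounded and differs from a constant by an $m$-integrable function. By $g_\tau=\tau-\int_0^\tau F_s\,ds$, the function $A$ is admissible. For admissible $\varphi$ and $\epsilon>0$, put $\tilde A=A+\epsilon$ and $r=\varphi/\tilde A$, which is again admissible. With the symmetric measure $dJ=\tilde A(x)\tilde A(y)\,m(dx)K_h(x,dy)$, we have
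\begin{align}\label{ground}
&\int\varphi\,(\varphi-K_h\varphi)\,dm-\int\frac{\varphi^2}{\tilde A}(\tilde A-K_h\tilde A)\,dm\nonumber\\
&\qquad=\int r(x)\,[r(x)-r(y)]\,dJ\nonumber\\
&\qquad=\frac12\int[r(x)-r(y)]^2\,dJ\ \ge0 .
\end{align}
Admissibility makes all these integrals absolutely convergent, which justifies exchanging $x$ and $y$ in the last step. Now use $\tilde A-K_h\tilde A=hB^{(h)}+\epsilon F_h\ge hB^{(h)}$ and divide by $h$. Letting $h\to0$ and then $\epsilon\to0$, Fatou's lemma gives
\begin{equation}\label{hardy}
\int\frac{\varphi^2}{T}\,dm\le\mathcal E(\varphi)\equiv\liminf_{h\to0}\int\varphi\,\frac{\varphi-K_h\varphi}{h}\,dm .
\end{equation}
For an arbitrary protocol, we restrict $\psi$ to $[1/n,n]$ and let $n\to\infty$. Since $A$ and $B$ converge monotonically, Fatou's lemma shows that Eq.~(\ref{hardy}) holds for \emph{every} $\psi$.

Obtaining a Hardy inequality from a positive supersolution, as in Eq.~(\ref{ground}), is a standard method of potential theory \cite{Fitz,BDK}. The new observation is that the inverse MFPT under resetting is always such a Hardy weight. As the right-hand side of Eq.~(\ref{hardy}) does not involve $\psi$, all protocols share the same budget of search speed.

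Let us now fix a protocol $\chi$ with $0<Z=\int B_\chi^2\,dm<\infty$ and $\int A_\chi B_\chi\,dm<\infty$, and define its conjugate distribution by
\begin{equation}\label{conj}
P(dx)=Z^{-1}B_\chi(x)^2\,m(dx).
\end{equation}
For free diffusion this is the distribution found in \cite{ER}. Let $A_n$ and $B_n$ belong to the restriction of $\chi$ to $[1/n,n]$. Equation~(\ref{Bh}) and dominated convergence give $\mathcal E(A_n)=\int A_nB_n\,dm$. We insert $\varphi=A_n$ into Eq.~(\ref{hardy}) for any \emph{other} protocol $\psi$ and let $n\to\infty$. The result is $\int A_\chi^2/T_\psi\,dm\le\int A_\chi B_\chi\,dm$, and hence
\begin{equation}\label{cross}
\overline{T_\chi^2/T_\psi}\le\overline{T_\chi}.
\end{equation}
If $\overline{T_\psi}$ is finite, we average the identity $T_\psi-2T_\chi+T_\chi^2/T_\psi=(T_\psi-T_\chi)^2/T_\psi$ and obtain
\begin{equation}\label{main}
\overline{T_\psi}-\overline{T_\chi}\ \ge\ \overline{(T_\psi-T_\chi)^2/T_\psi}\ \ge\ 0 .
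\end{equation}
Thus \emph{$\chi$ is a global minimizer of the MFPT averaged over its conjugate distribution}. Moreover, any protocol that comes close to the minimum must have nearly the same profile $T(x)$.

On a finite network, detailed balance can be dropped. Let $W$ be the rate matrix of the absorbed walk, assumed irreducible on the non-target states and with an accessible target. Because $-WA_\chi=B_\chi$, the matrix $W+\mathrm{diag}(1/T_\chi)$ has the positive right null vector $A_\chi$. By the Perron--Frobenius theorem it also has a positive left null vector $u$. The flow $j_{xy}=u_xW_{xy}A_\chi(y)$, $x\ne y$, therefore has equal inflow and outflow at every state. With $r=A_\psi/A_\chi$, an argument of Donsker--Varadhan type \cite{DV} gives
\begin{align}
\sum_xu_xA_\chi\Big(\frac1{T_\psi}-\frac1{T_\chi}\Big)&=\sum_{x\ne y}j_{xy}\Big(1-\frac{r_y}{r_x}\Big)\nonumber\\
&\le\sum_{x\ne y}j_{xy}\ln\frac{r_x}{r_y}=0 .
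\end{align}
This is Eq.~(\ref{cross}) for $P\propto uB_\chi^2/A_\chi$, and Eq.~(\ref{main}) follows for that distribution.

Equation~(\ref{hardy}) also gives an explicit bound when $P$ is not conjugate. For Eq.~(\ref{sde}), let $\varphi$ be smooth, zero near the target and constant far away. Then $\varphi-K_h\varphi=-\int_0^hK_s\mathcal L\varphi\,ds$, so that $\mathcal E(\varphi)=D\int|\nabla\varphi|^2dm$. Suppose that the problem depends on one coordinate $R>a$, as on a half-line or with spherical symmetry, and let $m(R)$ and $P(R)$ be densities with respect to $dR$. For $\varphi'\ge0$, integrating $PT\ge2\sqrt{mP}\,\varphi-m\varphi^2/T$ yields
\begin{equation}
\overline T\ge\int_a^\infty\!(2S\varphi'-Dm\varphi'^2)\,dR,\quad S(R)=\int_R^\infty\!\sqrt{mP}\,dy .
\end{equation}
Taking the supremum over smooth, compactly supported $\varphi'\ge0$, we find for every protocol
\begin{equation}\label{bound}
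\overline T\ge\int_a^\infty\frac{S(R)^2}{D\,m(R)}\,dR .
\end{equation}

We now turn to free diffusion on a line, where $R>0$ is the distance to the target, $m=1$ and $Q_t=\mathrm{erf}(R/\sqrt{4Dt})$. Here $g_\tau\simeq\tau$ for small $\tau$ and $g_\tau\simeq2R\sqrt{\tau/\pi D}$ for large $\tau$. We may therefore assume $\int\min(\tau,\sqrt\tau)\,\psi(d\tau)<\infty$, since otherwise $T\equiv\infty$. From $-Dg_\tau''=F_\tau$, $g_\tau(0)=0$ and $g_\tau'(\infty)=0$, we get
\begin{equation}\label{green}
A(R)=\frac1D\int_0^\infty\min(R,y)\,B(y)\,dy .
\end{equation}
Hence $A$ is increasing and concave, vanishes at zero, and solves $-DA''=A/T$. Differentiating Eq.~(\ref{AB}) gives
\begin{equation}\label{laplace}
-B'(R)=\int\frac{e^{-R^2/4D\tau}}{\sqrt{\pi D\tau}}\,\psi(d\tau),
\end{equation}
which is a Laplace transform in the variable $R^2$. By Bernstein's theorem \cite{Feller}, a function $f$ on $(0,\infty)$ is the Laplace transform of a positive measure on $[0,\infty)$ exactly if it is completely monotone, i.e.~if $(-1)^kf^{(k)}\ge0$ for all $k\ge0$. The measure is unique, so $B$ determines $\psi$.

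For normalized $\psi$ with finite mean $\langle\tau\rangle$, the NESS without a target is the free propagator averaged over the time since the last reset \cite{Eule,PKE,Nagar},
\begin{equation}
p_{\rm st}(x)=\frac1{\langle\tau\rangle}\int\psi(d\tau)\int_0^\tau\frac{e^{-x^2/4Dt}}{\sqrt{4\pi Dt}}\,dt .
\end{equation}
Here $x$ is measured from the reset point, and a time average is understood if $\psi$ lives on a lattice. Integrating over $|x|<R$ produces the same error function as in $Q_t$. Therefore $A=2\langle\tau\rangle\int_0^Rp_{\rm st}\,dx$ and $B=-2D\langle\tau\rangle p_{\rm st}'$, and we arrive at
\begin{equation}\label{duality}
T(R)=\frac{\int_0^Rp_{\rm st}(x)\,dx}{D\,|p_{\rm st}'(R)|}.
\end{equation}
The search time can thus be read off from the steady state, with no knowledge of $\psi$ and no fitted constant. For example, Gamma-distributed waiting times of shape 2 and rate $\gamma$ have $p_{\rm st}\propto(z+3)e^{-z}$ with $z=R\sqrt{\gamma/D}$, which gives $\gamma T=(4e^z-z-4)/(z+2)$.

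The same relations identify all attainable steady states. \emph{A symmetric probability density $p$ is a NESS if and only if $p''(R)$, $R>0$, is completely monotone in $R^2$ and $p'(0^+)$ is finite.} Necessity follows from Eq.~(\ref{laplace}) and $B(0^+)=1$. Conversely, such a $p$ is convex and integrable on $R>0$, so $p$, $p'$ and the monotone function $p''$ vanish at infinity. Bernstein's theorem then represents $2Dp''$ as the right-hand side of Eq.~(\ref{laplace}). The resulting measure has $B=-2Dp'$ and total mass $2D|p'(0^+)|$. By Eq.~(\ref{green}) it has $A=2\int_0^Rp\,dx$, and its first moment is $A(\infty)=1$. After normalization it is the unique waiting time distribution with steady state $p$.

We will also need that $T$ determines the protocol. Suppose that $T_\psi=T_\chi$ and that $B_\chi$ is integrable at zero, so that $A_\chi'(0)<\infty$. Since $A_\psi$ and $A_\chi$ solve the same linear equation, their Wronskian $A_\psi'A_\chi-A_\psi A_\chi'$ is constant. By concavity, each of its terms is at most $A_\psi(R)A_\chi'(0)$, which vanishes as $R\to0$. Thus $A_\psi\propto A_\chi$ and $\psi\propto\chi$.

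Let us now determine the best protocols for an arbitrary distribution $P$ of distances $R>0$. By Eq.~(\ref{T}) and scaling, every protocol has
\begin{equation}\label{sharp}
T(R)\ge\min_\tau\frac{g_\tau(R)}{F_\tau(R)}=\theta\,\frac{R^2}{D},
\end{equation}
where $\theta\approx1.34$ is the known optimum of sharp restart \cite{PKE,PR}. On the other hand, $\psi=\tau^{-7/4}d\tau$ gives $B=cR^{-3/2}$ by scaling and $A=4cR^{1/2}/D$ by Eq.~(\ref{green}), so that
\begin{equation}\label{four}
T(R)=4R^2/D .
\end{equation}
A finite $\overline T$ is therefore possible exactly if $\overline{R^2}<\infty$, which we assume from now on.

Suppose first that $P$ has a density for which $-(\sqrt P)'$ is completely monotone in $R^2$. By Bernstein's theorem this is equivalent to $\sqrt P=B_\chi$ for a measure $\chi$, obtained by inverting Eq.~(\ref{laplace}). The Cauchy--Schwarz inequality and $\overline{R^2}<\infty$ make $\sqrt P$ integrable. Hence $A_\chi$ is finite, $\chi$ is a protocol, and $P$ is conjugate to it. The protocol is proper exactly if $P$ is bounded. Equation~(\ref{green}) gives
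\begin{equation}\label{value}
\overline{T_\chi}=\int_0^\infty\! A_\chi B_\chi\,dR=\frac1D\int_0^\infty\!\Big(\int_R^\infty\!\sqrt{P}\,dy\Big)^2dR .
\end{equation}
This attains the bound (\ref{bound}), and so is finite by Eq.~(\ref{four}). By Eq.~(\ref{main}) and the preceding uniqueness argument, $\chi$ is the \emph{only} optimal protocol. When it has a NESS, optimality takes the form
\begin{equation}\label{sqrt}
|p_{\rm st}'(R)|\propto\sqrt{P(R)} .
\end{equation}
Evans and Ray noted that the square-root rule $p_{\rm st}\propto\sqrt P$, familiar from biased sampling \cite{Press}, holds for a constant rate but fails for their other examples. Equation~(\ref{sqrt}) shows that the general rule concerns the slope of the NESS.

As an example, take $P\propto(1+R/\ell)^{-2\beta}$ with $\beta>3/2$. A constant rate $\gamma$ has $B=e^{-R\sqrt{\gamma/D}}$, and $(1+R/\ell)^{-\beta}$ is the average of $e^{-kR/\ell}$ over the density $k^{\beta-1}e^{-k}/\Gamma(\beta)$. The optimal searcher therefore draws a fresh $k$ from this density for each attempt and uses the rate $Dk^2/\ell^2$. Equation~(\ref{value}) gives
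\begin{equation}
\min_\psi\overline T=\frac{2\beta-1}{\beta-1}\,\frac{\overline{R^2}}{D}.
\end{equation}

Many natural distributions are not conjugate, because Eq.~(\ref{laplace}) forces $\sqrt P$ to be positive, decreasing and convex. This excludes Gaussian and uniform distributions, and any distribution peaked at a nonzero distance. To treat them, we first show that a minimizer always exists.

Fix a unit of length and take a minimizing sequence $\psi_n$, normalized by $A_{\psi_n}(1)=1$. The measures $g_\tau(1)\psi_n(d\tau)$ are probability measures on the compact interval $[0,\infty]$, so a subsequence converges weakly to some $\mu$. Define $\psi=\mu/g_\tau(1)$ on $(0,\infty)$. The function $g_\tau(R)/g_\tau(1)$ extends continuously to $\tau=0$ and $\tau=\infty$, with values $1$ and $R$. The function $F_\tau(R)/g_\tau(1)$ vanishes at both ends. Along the subsequence we thus have
\begin{equation}
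A_{\psi_n}\to A_\psi+\mu(\{0\})+\mu(\{\infty\})R,\quad B_{\psi_n}\to B_\psi .
\end{equation}
Fatou's lemma rules out $\psi=0$, for which $T_{\psi_n}\to\infty$ everywhere. It also gives $\overline{T_\psi}\le\lim\overline{T_{\psi_n}}$, so $\psi$ is optimal.

If this $\psi$ is not proper, its restrictions to $\tau>\epsilon$ still approach the minimum. To see this, let $B_0$ belong to one fixed nonzero restriction. The MFPT of any restriction with smaller $\epsilon$ is at most $A/B_0$. For $R\le1$ this is bounded by $A(1)/B_0(1)$. For $R>1$ the ratio $F_\tau(R)/F_\tau(1)$ increases with $\tau$, because the Gaussian hazard rate is increasing. It follows that $B(R)/B_0(R)\le B(1)/B_0(1)$, so $A/B_0$ is at most a constant times $T$. Dominated convergence then applies as $\epsilon\to0$.

Next, let $\psi$ be any minimizer, and define the measures $\nu=P/B$ and $w=AP/B^2$. They satisfy
\begin{equation}\label{norm}
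\int A\,d\nu=\int B\,dw=\overline T<\infty .
\end{equation}
Adding a mass $\epsilon$ at $\tau=t$ to $\psi$ changes $\overline T$ by $\epsilon\int(g_t-TF_t)/(B+\epsilon F_t)\,dP$, which cannot be negative. Since $g_t\le C_t\min(R,1)$ and $A\ge A(1)\min(R,1)$, the integral $\int g_t\,d\nu$ is finite. Monotone convergence of each term as $\epsilon\to0$ gives
\begin{equation}\label{H}
H(t)\equiv\int g_t\,d\nu-\int F_t\,dw\ge0
\end{equation}
for all $t>0$, with both integrals finite. By Eq.~(\ref{norm}), $\int H\,d\psi=0$. Hence $\psi$ is concentrated on the zeros of $H$.

Put $v(y)=D^{-1}\int\min(R,y)\,\nu(dR)$. Applying Eq.~(\ref{green}) to a sharp protocol shows that $\int g_t\,d\nu=\int F_tv\,dy$. Writing $F_t$ as a Gaussian tail integral, we obtain
\begin{equation}\label{Hlap}
H(t)=\int_0^\infty\frac{e^{-z^2/4Dt}}{\sqrt{\pi Dt}}\Big[\int_0^zv\,dy-w\big((0,z]\big)\Big]dz .
\end{equation}
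Up to the prefactor, this is a Laplace transform that converges absolutely for all $t>0$. Thus $H$ is analytic on $(0,\infty)$. Either its zeros are isolated, or it vanishes identically.

In the second case, uniqueness of the Laplace transform gives $dw=v\,dy$. Because $\nu=w/T$, it follows that $-Dv''=v/T$, which is the equation solved by $A$. The Wronskian $v'A-vA'$ is therefore constant. As $A$ and $v$ are increasing,
\begin{equation}
0\le Dv'A\le\int_R^\infty\!A\,d\nu,\quad0\le DvA'\le\int_R^\infty\!B\,dw .
\end{equation}
Both upper bounds vanish as $R\to\infty$ by Eq.~(\ref{norm}). Hence $v\propto A$, and $P=vB^2/A\propto B^2$ is conjugate to $\psi$.

This completes the classification. \emph{For every $P$ with $\overline{R^2}<\infty$ an optimal protocol exists. If $P$ has a density with $-(\sqrt P)'$ completely monotone in $R^2$, the optimum is unique, solves $B\propto\sqrt P$, and has the value (\ref{value}). Otherwise every optimal protocol has the form}
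\begin{equation}\label{discrete}
\psi(\tau)=\sum_iq_i\,\delta(\tau-\tau_i),
\end{equation}
\emph{where the $\tau_i$ do not accumulate in $(0,\infty)$.} If $P$ is supported in $[R_1,R_2]$ with $0<R_1\le R_2<\infty$, the sum is finite. Indeed, $g_t/F_t$ then diverges uniformly on the support as $t\to0$ and $t\to\infty$, so $H>0$ outside a compact interval. The use of analyticity to obtain discreteness goes back to Smith's work on channel capacity \cite{Smith}.

In particular, a protocol with a density can be optimal only for its conjugate distribution. On the line, this establishes for such protocols the uniqueness expected in \cite{ER}. It also shows that for a Gaussian target distribution no Poisson, Gamma or Weibull protocol is optimal.

If nothing is known about the distance, one may instead minimize the worst case of $DT/R^2$. By concavity, $y=RA'/A-1/2$ lies in $[-1/2,1/2]$, and $-DA''=A/T$ becomes
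\begin{equation}\label{riccati}
\frac{dy}{d\ln R}=\frac14-y^2-\frac{R^2}{DT}.
\end{equation}
Suppose that $T\le\kappa R^2/D$ on $[R_1,R_2]$ with $\kappa<4$, and put $\omega=\sqrt{1/\kappa-1/4}$. The right-hand side of Eq.~(\ref{riccati}) is then at most $-(y^2+\omega^2)$. Integrating, as in classical Sturm oscillation theory, gives
\begin{equation}\label{window}
\ln\frac{R_2}{R_1}\le\frac2\omega\arctan\frac1{2\omega}.
\end{equation}
No protocol can thus maintain a prefactor $\kappa<4$ over an unbounded range of scales. Together with Eq.~(\ref{four}), this proves
\begin{equation}\label{minimax}
\min_\psi\,\sup_{R>0}\,\frac{D\,T(R)}{R^2}=4 .
\end{equation}
A minimizer has $dy/d\ln R\le-y^2$ on the whole line. Any nonzero value of $y$ would lead to a divergence in one of the two directions, so $y\equiv0$ and $A\propto\sqrt R$. The unique minimax protocol is therefore $\psi\propto\tau^{-7/4}$.

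Finally, we return to the problem of \cite{Eule}, in which both the distance $R$ and the mean $\langle\tau\rangle$ are prescribed. Let $\tau_*$ be the optimal period in Eq.~(\ref{sharp}). Choose the waiting time $t$ with probability $q=(\langle\tau\rangle-\tau_*)/(t-\tau_*)$, and $\tau_*$ otherwise. This protocol has the required mean, and
\begin{equation}
T\le\theta\frac{R^2}{D}+\frac{q\,g_t}{(1-q)F_{\tau_*}} .
\end{equation}
For $\langle\tau\rangle<\tau_*$ the last term vanishes as $t\to0$. For $\langle\tau\rangle>\tau_*$ it is $O(t^{-1/2})$ as $t\to\infty$. The constrained infimum is thus $\theta R^2/D$ for every $\langle\tau\rangle>0$. The optimal intermittency found in \cite{Eule} is an optimum within the Gamma family only.

In conclusion, the inverse search time under resetting obeys a Hardy inequality that does not depend on the waiting time distribution. This turns the stationary points of \cite{ER} into global optima and extends them beyond free diffusion, with the randomness placed in the starting point when translation invariance is absent. The classification of all optima is proved here only for free diffusion on a line. In its discrete case, the periods and weights satisfy Eq.~(\ref{H}) and $H(\tau_i)=0$, but we have no closed form for them and do not claim uniqueness. Our bounds also rely on the waiting times being independent and identically distributed. A resetting rate $1/t$, with $t$ counted from the start of the search, gives $T=e^{2\gamma_E}R^2/D\approx3.17R^2/D$, where $\gamma_E$ is Euler's constant \cite{KT}. By Eq.~(\ref{minimax}), a searcher that remembers how long it has been searching is therefore strictly better in the worst case than any searcher that restarts its clock at each reset.

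\end{document}
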